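# A short proof of wave decoherence for the random Schrödinger equation with long-range correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez proved that the rescaled Wigner transform of a wave in a slowly decorrelating Gaussian potential converges in probability to the solution of a fractional heat equation in momentum. We give a short proof over the whole range of parameters and in the same topology. One Gaussian integration by parts gives an exact identity. Together with unitarity, this identity yields tightness, the limit equation and self-averaging. It also yields the random limit at the critical scale.

## 1. Results

### The model

We use the setting of [G1]. Fix $d\ge1$, $\nu>0$, $\gamma\in[0,1)$, $\alpha\in(\frac12,1)$ and $\beta\in(0,\frac12]$ with $\alpha+\beta>1$. Put
$$\theta=2(\alpha+\beta-1)\in(0,1).$$
Let $a\ge0$ be even, continuous and rapidly decaying, with $a(0)>0$. Let $V$ be the real centred stationary Gaussian field with
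$$\mathbb E\,V(t,x)V(0,0)=\int_{\mathbb R^d}e^{-\nu|p|^{2\beta}|t|}\,e^{ip\cdot x}\,\frac{a(p)}{|p|^{d+2\alpha-2}}\,\frac{dp}{(2\pi)^d}.$$
For $\epsilon,s\in(0,1)$, set $s_c=(1-s)/\theta$ and $h=\epsilon^{s-s_c}$. Let $\phi_\epsilon$ solve
$$i\epsilon^s\partial_t\phi_\epsilon+\frac{\epsilon^{2s}}2\Delta\phi_\epsilon=\epsilon^{\frac{1-\gamma}2}V\Big(\frac t{\epsilon^{s+\gamma}},\frac x{\epsilon^s}\Big)\phi_\epsilon. \tag{1}$$
The initial datum does not depend on $V$, but depends on a parameter $\zeta$ with law $\mu$. The Wigner transform is
$$W_\epsilon(t,x,k)=\iint e^{ik\cdot y}\,\phi_\epsilon\big(t,x-\tfrac{hy}2,\zeta\big)\,\overline{\phi_\epsilon\big(t,x+\tfrac{hy}2,\zeta\big)}\,\mu(d\zeta)\,\frac{dy}{(2\pi)^d}.$$
We write $\widehat W(x,y)=(2\pi)^{-d/2}\int e^{-ik\cdot y}W(x,k)\,dk$, and define
$$m(dq)=\frac{a(0)}{(2\pi)^d\nu}\,\frac{dq}{|q|^{d+\theta}},\qquad \sigma=2\int_{\mathbb R^d}(1-\cos q_1)\,m(dq).$$

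The main theorem of [G1] (Theorem 4.1 there) is the following.

**Theorem 1.** *Let $s_c<s$, that is, $1/(1+\theta)<s<1$. Suppose that $W_\epsilon(0)$ is bounded in $L^2(\mathbb R^{2d})$ and converges weakly to $W_0$. Then for all $T>0$ and $\lambda\in L^2(\mathbb R^{2d})$,*
$$\sup_{t\le T}|\langle W_\epsilon(t)-W(t),\lambda\rangle|\longrightarrow0\quad\text{in probability as }\epsilon\to0,$$
*where $\widehat W(t)=e^{-t\sigma|y|^\theta}\widehat W_0$. The function $W$ is the unique $L^2$-bounded weak solution of*
$$\partial_tW=-\sigma(-\Delta_k)^{\theta/2}W,\qquad W(0)=W_0 .$$

All these functions lie in a fixed ball of $L^2$. The conclusion is therefore equivalent to convergence in probability, locally uniformly in time, in the metric $\sum_n2^{-n}|\langle\,\cdot\,,g_n\rangle|$ used in [G1], where $(g_n)$ is dense in the ball.

The initial data in [G1] are $\phi_0(x)e^{i\zeta\cdot x/h}$, and $W_0=|\phi_0(x)|^2\mu(k)\in L^2$, where $\mu$ also denotes the density of $\zeta$. For these data $\widehat W_\epsilon(0)=\hat\mu(y)\phi_0(x-hy/2)\overline{\phi_0(x+hy/2)}$. The hypothesis of Theorem 1 holds by Hölder's inequality and continuity of translations in $L^4$.

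We also prove the companion result at the endpoint (Theorem 4.2 of [G1]). There $h=1$, so the initial data do not depend on $\epsilon$.

**Theorem 2.** *Let $s=s_c=1/(1+\theta)$, let $\gamma>0$ or $\beta<\frac12$, and let $W_\epsilon(0)=W_0\in L^2$. Let $\Theta$ be the continuous real centred Gaussian field with*
$$\mathbb E\,\Theta(t,x,y)\Theta(t',x',y')=8\min(t,t')\int\cos\big(q\cdot(x-x')\big)\sin\frac{q\cdot y}2\,\sin\frac{q\cdot y'}2\;m(dq).$$
*Then $W_\epsilon\to W$ in law in $C([0,\infty);L^2)$, with the norm topology on $L^2$, where $\widehat W(t)=e^{i\Theta(t)}\widehat W_0$. This is the unique adapted $L^2$-bounded weak solution, starting at $\widehat W_0$, of the Itô equation*
$$d\widehat W=-\sigma|y|^\theta\,\widehat W\,dt+i\widehat W\,d\Theta .$$

**The constant.** Polar coordinates give
$$\sigma=\frac{2a(0)}{(2\pi)^d\nu}\;\frac{\Gamma(1-\theta)\cos(\pi\theta/2)}{\theta}\int_{\mathbb S^{d-1}}|e_1\cdot e|^\theta\,dS(e).$$
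The closed form printed in the arXiv version of [G1] has $\theta\,\Gamma(1-\theta)$ as its middle factor and omits $\nu$. It should be corrected as above. The generator actually derived in that proof is $2\int(\lambda(k+q)-\lambda(k))\,m(dq)$ with $\nu=1$, which agrees with ours. We have normalised the noise in Theorem 2 accordingly.

### Previous work and what is new

Both theorems are due to Gomez [G1], and I know of no other proof of them. His argument follows his treatment of $s=1$ in [G2] and uses the perturbed test function method. It needs:

- conditional moment formulas for the Markov field $V$;
- two correctors, with fourth-order Gaussian moment computations;
- an entropy bound for the supremum of the first corrector;
- Kushner's tightness theorem and a martingale problem;
- for Theorem 2, uniqueness for the moment equations of every order.

Bal, Komorowski and Ryzhik [BKR] and Gu and Ryzhik [GR] use Duhamel series to study the wave function on the earlier time scale of phase modulation. Gomez and Pinaud [GP] study the corresponding limits for a splitting scheme.

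What is new here is the proof, which uses none of the listed ingredients and no diagrammatic expansion. Theorem 1 follows from one identity (Lemma 3) and two short estimates (Lemmas 4 and 5). The probabilistic tools are one-dimensional Gaussian integration by parts and Kolmogorov's criterion. No result of [G1] is used.

The simplification comes from the following observation. After integration by parts, unitarity bounds the contribution of the Fourier mode $q$ of the potential by $C\min(1,|q|)$, uniformly in $\epsilon$. This bound is $m$-integrable because $\theta<1$. So we can pass to the limit one mode at a time, and each single mode has short memory.

Integration by parts in a Gaussian field is the Furutsu–Novikov formula [F, N]. It is a standard closure for waves in random media and is exact for white noise; see [W] for a recent use. Nathan and Rudner [NR] use a related exact identity to bound Born–Markov errors, and Black, Drogin and Hernández [BDH] use Gaussian integration by parts for the Anderson model. The idea of deriving self-averaging from the $L^2$ bound for mixed states is taken from [BPR].

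## 2. The equation for $\widehat W_\epsilon$

Let $H=L^2(\mathbb R^{2d};\mathbb C)$, regarded as a **real** Hilbert space with $\langle v,g\rangle=\operatorname{Re}\int v\bar g$. Write $z=(x,y)$ and $u=\widehat W_\epsilon$. Put
$$\eta=\epsilon^{s_c},\qquad \tau=\epsilon^{s+\gamma-2\beta s_c}.$$
Since $2\beta\le1$ and $s_c\le s$, we have $\tau\le h\le1$. By (1) and the product rule,
$$\partial_tu=Ku+iD(t)u,\qquad K=-i\eta\,\nabla_x\cdot\nabla_y, \tag{2}$$
where
$$D(t,z)=U\big(t,\tfrac xh+\tfrac y2\big)-U\big(t,\tfrac xh-\tfrac y2\big),\qquad U(t,X)=\epsilon^{\frac{1-\gamma}2-s}\,V\Big(\frac t{\epsilon^{s+\gamma}},\frac X\eta\Big).$$

**The covariance.** Substitute $p=\eta q$ in the covariance of $V$, and note that $\epsilon^{1-\gamma-2s}\eta^{2-2\alpha}=1/\tau$. This gives
$$\mathbb E\,U(t,X)U(0,0)=\int\kappa_q(t)e^{iq\cdot X}m(dq),\qquad \kappa_q(t)=\frac{a(\eta q)}{a(0)}\,\omega_qe^{-\omega_q|t|},\qquad\omega_q=\frac{\nu|q|^{2\beta}}\tau .$$
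Terms that are odd in $q$ integrate to zero, so
$$\mathbb E\,D(t,z)D(r,z')=\int\kappa_q(t-r)\,b_q(z)b_q(z')\,m(dq), \tag{3}$$
where
$$b_q(z)=2\sin\frac{q\cdot y}2\,\Big(\cos\frac{q\cdot x}h+\sin\frac{q\cdot x}h\Big).$$
Let $B_q$ be multiplication by $ib_q$. Both $K$ and $B_q$ are skew-adjoint. Directly from the definitions,
$$|b_q(z)|\le3\min(1,|q||y|),\qquad\int\min(1,|q|)\,m(dq)<\infty,\qquad\int b_q^2\,m(dq)=\sigma|y|^\theta=:Q. \tag{4}$$
For $q\ne0$ and $t>0$,
$$\int_0^\infty\kappa_q\le C,\qquad\int_0^\infty\kappa_q(r)\sqrt r\,dr\le C_q\sqrt\tau,\qquad\int_0^t\kappa_q\to1\ \text{ as }\eta,\tau\to0. \tag{5}$$
Constants never depend on $\epsilon$. They depend on $q$ only when written $C_q$.

**The propagator.** A *test function* $g_t(z)$ is smooth in $z$, supported in a fixed ball, and $C^1$ in $(t,z)$ together with its $z$-derivatives. The $L^2$-bounded weak solutions of (2) are given by a strongly continuous unitary propagator $S(t,r)=S_D(t,r)$. For $u(t)=S(t,0)v$ we have the weak formulation
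$$\frac d{dt}\langle u(t),g_t\rangle=\langle u(t),\,\dot g_t-Kg_t-iD(t)g_t\rangle. \tag{6}$$
If $c(t,z)$ is real, and $c$ and $\nabla_zc$ are bounded and continuous, then Duhamel's formula gives
$$\frac d{d\rho}\Big|_{\rho=0}S_{D+\rho c}(t,0)v=\int_0^tS(t,r)\,ic(r)\,u(r)\,dr. \tag{7}$$
These are routine facts at fixed $\epsilon$. Since $V$ is unbounded, we check them in the appendix.

## 3. The identity

Let $v\in H$ and the test function $g_t$ be deterministic. Put $u(t)=S(t,0)v$ and
$$F(t)=\langle u(t),g_t\rangle,\qquad w=S(t,r)B_qu(r),\qquad d\pi_t=\kappa_q(t-r)\,dr\,m(dq).$$
For fixed $\epsilon$, $\pi_t$ is a finite measure on the set of $(r,q)\in[0,t]\times\mathbb R^d$, because $\alpha<1$.

**Lemma 3.** *For $f\in C^2(\mathbb R)$,*
$$\mathbb Ef(F(T))-f(F(0))=\int_0^T\mathbb E\big[f'(F(t))A(t)+f''(F(t))G(t)\big]\,dt,$$
*where*
$$A(t)=\langle u(t),\dot g_t-Kg_t\rangle-\int\langle w,B_qg_t\rangle\,d\pi_t,\qquad G(t)=-\int\langle w,g_t\rangle\,\langle u(t),B_qg_t\rangle\,d\pi_t .$$

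*Proof.* Fix $t$, and write $g=g_t$, $F=F(t)$ and $Y=f'(F)u(t)$. By (6), it suffices to prove
$$\mathbb E\langle Y,iD(t)g\rangle=\mathbb E\int\big\langle f'(F)\,w+f''(F)\langle w,g\rangle\,u(t),\;B_qg\big\rangle\,d\pi_t. \tag{8}$$

Take an orthonormal basis $(e_n)$ of $H$. The variables $\xi_n=\langle iD(t)g,e_n\rangle$ are jointly Gaussian with $D$. By (3),
$$c_n(r,z):=\mathbb E\,\xi_nD(r,z)=\int\kappa_q(t-r)\,\langle B_qg,e_n\rangle\,b_q(z)\,m(dq).$$
This function and its $z$-gradient are bounded and continuous. Let $\partial_n$ denote the derivative with respect to $D$ in the direction $c_n$. By (7), $\partial_nu(t)=\int\langle B_qg,e_n\rangle\,w\,d\pi_t$. Hence
$$\partial_nY=\int\langle B_qg,e_n\rangle\,\big[f'(F)\,w+f''(F)\langle w,g\rangle\,u(t)\big]\,d\pi_t .$$

If $\mathbb E\xi_n^2>0$, the field $D-\xi_nc_n/\mathbb E\xi_n^2$ is independent of $\xi_n$. Condition on this field and apply the one-dimensional Gaussian formula $\mathbb E[\xi\varphi(\xi)]=\mathbb E[\xi^2]\,\mathbb E[\varphi'(\xi)]$. This is legitimate because $Y$ and $\partial_nY$ are bounded. We obtain
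$$\mathbb E\,\xi_n\langle Y,e_n\rangle=\mathbb E\langle\partial_nY,e_n\rangle .$$
If $\mathbb E\xi_n^2=0$, both sides vanish.

Summing over $n$ gives (8) by Parseval's identity. The sum may be exchanged with the integrals by Cauchy–Schwarz, since $\mathbb E\|D(t)g\|<\infty$ and $\pi_t$ is finite. ∎

## 4. Two estimates

In this section, constants depend on $v$ and $g$ only through upper bounds for their norms and for the radius of the ball supporting $g$.

Unitarity and (4) give
$$\|w\|\le C,\qquad\|B_qg_t\|\le C\min(1,|q|).$$
By (4) and (5), we therefore have the deterministic bounds
$$|A(t)|\le C\big(1+\|\dot g_t\|+\|Kg_t\|\big),\qquad|G(t)|\le C\int|\langle u(t),B_qg_t\rangle|\,m(dq)\le C. \tag{9}$$

**Lemma 4 (short times).** *Let $g\in C_c^\infty$ and $\Lambda=1+\|Kg\|$. For $0\le r\le t$,*
$$\mathbb E\|S(t,r)g-g\|^2\le C\Lambda(t-r),\qquad\mathbb E\|S(t,r)g-g\|^6\le C\Lambda^2(t-r)^2 .$$
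*The same bounds hold for $S(t,r)^*$.*

*Proof.* By stationarity we may take $r=0$. Use Lemma 3 with $v=g_t=g$. Then
$$X(t):=\|S(t,0)g-g\|^2=2\|g\|^2-2F(t),\qquad 0\le X\le C.$$
Choosing $f(F)=X$ and using (9) gives $\mathbb EX(t)\le C\Lambda t$. Choosing $f(F)=X^3$ then gives
$$\mathbb EX(t)^3\le C\Lambda\int_0^t\mathbb E(X^2+X)\le C\Lambda\int_0^t\mathbb EX\le C\Lambda^2t^2 .$$
Finally, $\|S^*g-g\|=\|Sg-g\|$ for any unitary $S$. ∎

**Lemma 5 (self-averaging).** *For $v\in H$ and $g\in C_c^\infty$,*
$$\int|\langle v,B_qg\rangle|\,m(dq)\le C\,h^{d(1-\theta)/(d+2)} .$$

*Proof.* We have $\langle v,B_qg\rangle=\int b_qI\,dz$, where $I=\operatorname{Im}(v\bar g)$. Let $\tilde I$ be the Fourier transform of $I$ in $x$. Since $I$ is real,
$$|\langle v,B_qg\rangle|\le C\int|\tilde I(q/h,y)|\,dy .$$
In this lemma we allow $C$ to depend also on $\|g\|_\infty$, so that $\|I\|\le C$. The variable $y$ ranges over a bounded set. Cauchy–Schwarz in $y$ and Plancherel in $x$ thus give
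$$\int\langle v,B_qg\rangle^2\,dq\le Ch^d.$$

Let $0<\delta\le1$. On $|q|\le\delta$ use $|\langle v,B_qg\rangle|\le C|q|$. On $|q|>\delta$ use Cauchy–Schwarz in $q$. The integral in the statement is then at most
$$C\delta^{1-\theta}+Ch^{d/2}\delta^{-d/2-\theta}.$$
Take $\delta=h^{d/(d+2)}$. ∎

## 5. Proof of Theorem 1

Here $h$, $\eta$ and $\tau$ all tend to $0$. Let $u=\widehat W_\epsilon$ and $u_0=\widehat W_0$. We must show that
$$\sup_{t\le T}|\langle u(t)-e^{-tQ}u_0,g\rangle|\to0\quad\text{in probability}$$
for every $g\in H$. Since $\|u(t)\|\le C$, by density we may take $g\in C_c^\infty(\{y\ne0\})$. Constants may now depend on $g$ and $T$.

**Step 1: convergence at a fixed time $T$.** The function $g_t=e^{-(T-t)Q}g$ is a test function, and $\dot g_t=Qg_t$. Lemma 3 with $f(F)=(F-F(0))^2$ gives
$$\mathbb E\big(\langle u(T),g\rangle-\langle u(0),e^{-TQ}g\rangle\big)^2\le C\int_0^T\mathbb E\big(|A(t)|+|G(t)|\big)\,dt. \tag{10}$$
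By (9), the integrand is bounded. By (9) and Lemma 5, $G\to0$ uniformly. It remains to show that $\mathbb E|A(t)|\to0$ for each $t\in(0,T]$.

The last identity in (4) lets us write
$$A(t)=-\langle u(t),Kg_t\rangle+\int J_q\,m(dq),$$
where
$$J_q=\langle B_qu(t),B_qg_t\rangle-\int_0^t\kappa_q(t-r)\,\langle w,B_qg_t\rangle\,dr .$$
The first term of $A(t)$ is $O(\eta)$, and $|J_q|\le C\min(1,|q|)$. By dominated convergence, it suffices to prove that $\mathbb E|J_q|\to0$ for each fixed $q\neq0$.

Write $S=S(t,r)$ and $B=B_q$. Since $w-Bu(t)=(S-1)Bu(r)-B(S-1)u(r)$,
$$\langle w-Bu(t),Bg_t\rangle=\langle Bu(r),(S^*-1)Bg_t\rangle+\langle u(r),(S^*-1)B^2g_t\rangle .$$
The operator $K$ contains only one $x$-derivative, so $\|KBg_t\|+\|KB^2g_t\|\le C_q\,\eta/h$. Lemma 4, applied to $Bg_t$ and $B^2g_t$, gives
$$\mathbb E\,|\langle w-Bu(t),Bg_t\rangle|\le C_q\sqrt{(1+\eta/h)(t-r)} .$$
By (5),
$$\mathbb E|J_q|\le C\,\Big|1-\int_0^t\kappa_q\Big|+C_q\sqrt{(1+\eta/h)\,\tau}\;\longrightarrow\;0,$$
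because $\tau\le h$ implies $(1+\eta/h)\tau\le\tau+\eta$.

Thus the right side of (10) tends to $0$. Since $u(0)\to u_0$ weakly, $\langle u(T),g\rangle\to\langle e^{-TQ}u_0,g\rangle$ in mean square, for every $T\ge0$.

**Step 2: uniformity in time.** We have $\langle u(t)-u(r),g\rangle=\langle u(r),(S(t,r)^*-1)g\rangle$. By Lemma 4,
$$\mathbb E\,\langle u(t)-u(r),g\rangle^6\le C(t-r)^2. \tag{11}$$
Kolmogorov's criterion [RY, Ch. XIII, §1] states that continuous real processes with bounded initial values that satisfy (11) form a tight family in $C[0,T]$. By Step 1, the only possible limit of $\langle u(\cdot),g\rangle$ is the deterministic function $t\mapsto\langle e^{-tQ}u_0,g\rangle$. Convergence in law to a constant is convergence in probability, so the required convergence follows.

**Step 3: uniqueness.** The limit equation is equivalent to $\partial_t\widehat W=-Q\widehat W$, which $e^{-tQ}u_0$ solves. Testing any $L^2$-bounded weak solution against $g_t$ gives $\langle\widehat W(T),g\rangle=\langle e^{-TQ}u_0,g\rangle$. The functions $g$ are dense, so the solution is unique. ∎

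## 6. Proof of Theorem 2

Now $h=1$, while $\eta\to0$ and $\tau=\epsilon^{\gamma+(1-2\beta)s}\to0$. Fix $T$, and put $u_0=\widehat W_0$ and $\Theta_\epsilon(t)=\int_0^tD(r)\,dr$.

**Step 1: dispersion is negligible.** We claim that for each $t\le T$,
$$\mathbb E\|u(t)-e^{i\Theta_\epsilon(t)}u_0\|^2\to0. \tag{12}$$
Both evolutions are unitary, so in proving (12) we may assume $u_0\in C_c^\infty$.

Realise $D$ as a sum $D^<+D^>$ of independent Gaussian fields, whose covariances are (3) restricted to $|q|\le R$ and to $|q|>R$. Write $\Theta_\epsilon=\Theta^<+\Theta^>$ accordingly, and put $\psi_t=e^{i\Theta^<(t)}u_0$.

The field $D^<$ is smooth in $z$, so $\psi_t$ is almost surely a test function. By (6),
$$\frac d{dt}\langle u,\psi\rangle=-\langle u,K\psi\rangle-\langle u,iD^>\psi\rangle .$$
By (3) and (5), each $z$-derivative of $\Theta^<$ is Gaussian with variance at most $C_R$ on the support of $u_0$. Hence $\mathbb E\|K\psi\|\le C_R\,\eta$.

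For the second term, condition on $D^<$, which makes $\psi$ deterministic. The proof of (8), with $f'=1$ and integration by parts in $D^>$ only, gives
$$|\mathbb E\langle u,iD^>\psi\rangle|=\Big|\,\mathbb E\int_{|q|>R}\langle w,B_q\psi\rangle\,d\pi_t\Big|\le C\,m(|q|>R)\le CR^{-\theta}.$$
Therefore
$$\mathbb E\|u(t)-\psi_t\|^2=2\|u_0\|^2-2\,\mathbb E\langle u(t),\psi_t\rangle\le C_R\,\eta+CR^{-\theta}.$$
Also $\mathbb E\|\psi_t-e^{i\Theta_\epsilon(t)}u_0\|^2\le\mathbb E\|\Theta^>(t)u_0\|^2\le CR^{-\theta}$. Letting $\epsilon\to0$ and then $R\to\infty$ proves (12).

**Step 2: convergence in the weak topology.** The integral $\int_0^t\int_0^{t'}\kappa_q(r-r')\,dr'\,dr$ is uniformly bounded and tends to $2\min(t,t')$. By (3) and (4), the covariance of $\Theta_\epsilon$ converges pointwise to that of $\Theta$.

A joint moment of the bounded variables $\langle e^{i\Theta_\epsilon(t_j)}u_0,g_j\rangle$ is a finite sum of integrals of Gaussian characteristic functions $\mathbb E\exp\big(i\sum_j\pm\Theta_\epsilon(t_j,z_j)\big)$ against fixed integrable functions. These moments therefore converge. By (12), the variables $\langle u(t_j),g_j\rangle$ converge jointly in law to $\langle e^{i\Theta(t_j)}u_0,g_j\rangle$.

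Let $\mathcal B$ be the closed ball of radius $\|u_0\|$ in $H$, with its compact metrisable weak topology. The bound (11) did not use $h\to0$. Applied to a countable dense set of $g$, it gives tightness in $C([0,T];\mathcal B)$ by Arzelà–Ascoli. Hence $u\to e^{i\Theta}u_0$ in law in this space.

**Step 3: the norm topology.** All our processes take values in the set $\mathcal X$ of norm-continuous paths on the sphere of radius $\|u_0\|$. For $v_n,v\in\mathcal X$,
$$\|v_n(t)-v(t)\|^2=2\langle v(t)-v_n(t),v(t)\rangle .$$
The set $v([0,T])$ is norm-compact. So if $v_n\to v$ in $C([0,T];\mathcal B)$, the right side tends to $0$ uniformly in $t$. The two path topologies thus agree on $\mathcal X$, and the portmanteau theorem gives convergence in law in $C([0,T];H)$.

**Step 4: the Itô equation.** For each $z$, the process $\Theta(\cdot,z)$ is a Brownian motion with variance $2Qt$. By Itô's formula, $e^{i\Theta}u_0$ solves the stated equation.

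Let $v$ be the difference of two solutions, and let $O\subset\mathbb R^{2d}$ be a ball. Since $Q$ is bounded on $O$, the equation holds in $L^2(O)$. Itô's isometry gives
$$\mathbb E\|v(t)\|_{L^2(O)}^2\le C\int_0^t\mathbb E\|v(r)\|^2_{L^2(O)}\,dr,$$
and Gronwall's lemma yields $v=0$. ∎

## Appendix. The propagator at fixed $\epsilon$

Well-posedness is taken for granted in [G1]; we include it for completeness. Here time ranges over a compact interval, and constants may depend on $\epsilon$ and on the realisation.

**Growth of the potential.** The fields $V$ and $\nabla V$ are stationary and Gaussian, and their increments have variance at most $C(|t|+|x|^2)$. By Kolmogorov's continuity theorem [RY, Ch. I, §2], they have continuous versions whose suprema over unit cubes have all moments. Borel–Cantelli then gives, almost surely,
$$|D|+|\nabla_zD|\le C(1+|z|)^{1/2}.$$
The same holds for $D+\rho c$ in (7). The rest of the argument is deterministic.

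**Existence.** Put $D_N=\chi(z/N)D$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. The bounded potential $D_N$ has a unitary propagator $S_N$. It preserves the space $\Sigma$ with norm $\|g\|+\|zg\|+\|\nabla g\|$.

The commutator $[z,K]$ is a first-order operator with constant coefficients, and $|\nabla D_N|\le C(1+|z|)$. Commuting $z$ and $\nabla$ through the equation and applying Gronwall's lemma bounds $S_N(t,r)$ on $\Sigma$, uniformly in $N$, $t$ and $r$. Moreover,
$$\|D-D_N\|_{\Sigma\to H}\le CN^{-1/2}.$$
By Duhamel's formula, $S_N(t,r)g$ is Cauchy in $H$ for each $g\in\Sigma$, uniformly in $t$ and $r$ taken in either order. The strong limit $S$ is therefore a strongly continuous unitary propagator, measurable in $D$. Formula (6) passes to the limit.

**Uniqueness.** By duality, $S_N$ is uniformly bounded on $\Sigma^*$, and $\|D-D_N\|_{H\to\Sigma^*}\le CN^{-1/2}$. For any $H$-bounded weak solution $u$ of (2), Duhamel's formula gives $u(t)-S_N(t,0)u(0)=O(N^{-1/2})$ in $\Sigma^*$. Hence $u(t)=S(t,0)u(0)$.

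**Differentiability.** The identity
$$S_{D+\rho c}(t,r)-S_D(t,r)=\rho\int_r^tS_D(t,t')\,ic(t')\,S_{D+\rho c}(t',r)\,dt'$$
also passes to the limit. It shows that $S_{D+\rho c}$ is Lipschitz in $\rho$. Dividing by $\rho$ then shows that it is continuously differentiable, with derivative (7).

**The Wigner transform.** The same construction on $\mathbb R^d$ gives the unitary flow of (1). Up to a constant and a linear change of variables, $\widehat W_\epsilon(t)$ is the kernel of a fixed Hilbert–Schmidt operator conjugated by this flow. Its $L^2$ norm is therefore constant, and by uniqueness $\widehat W_\epsilon(t)=S(t,0)\widehat W_\epsilon(0)$.

## References

[BDH] A. Black, R. Drogin, F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, arXiv:2506.06468.

[BKR] G. Bal, T. Komorowski, L. Ryzhik, *Asymptotics of the solutions of the random Schrödinger equation*, Arch. Ration. Mech. Anal. 200 (2011), 613–664.

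[BPR] G. Bal, G. Papanicolaou, L. Ryzhik, *Self-averaging in time reversal for the parabolic wave equation*, Stoch. Dyn. 2 (2002), 507–531.

[F] K. Furutsu, *On the statistical theory of electromagnetic waves in a fluctuating medium (I)*, J. Res. Nat. Bur. Standards 67D (1963), 303–323.

[G1] C. Gomez, *Wave decoherence for the random Schrödinger equation with long-range correlations*, Comm. Math. Phys. 320 (2013), 37–71; arXiv:1112.1663. Theorem numbers refer to the arXiv version.

[G2] C. Gomez, *Radiative transport limit for the random Schrödinger equation with long-range correlations*, J. Math. Pures Appl. 98 (2012), 295–327; arXiv:1110.3301.

[GP] C. Gomez, O. Pinaud, *Asymptotics of a time-splitting scheme for the random Schrödinger equation with long-range correlations*, ESAIM Math. Model. Numer. Anal. 48 (2014), 411–431.

[GR] Y. Gu, L. Ryzhik, *The random Schrödinger equation: slowly decorrelating time-dependent potentials*, Commun. Math. Sci. 15 (2017), 359–378.

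[N] E. A. Novikov, *Functionals and the random-force method in turbulence theory*, Soviet Phys. JETP 20 (1965), 1290–1294.

[NR] F. Nathan, M. S. Rudner, *Universal Lindblad equation for open quantum systems*, Phys. Rev. B 102 (2020), 115109.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[W] *A Wigner-based volumetric transport framework for paraxial waves in random media*, arXiv:2607.03262 (2026).
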